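\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtyp}{d_{\rm typ}}
\newcommand{\Mhub}{M_{\rm hub}}
\newcommand{\Mcut}{M_{\rm cut}}
\newcommand{\core}{\mathcal{C}}

\begin{document}
\title{The left tail of the distribution of diameters for Erd\H{o}s-R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the left tail of the distribution $P(d)$ of the diameter of
Erd\H{o}s-R\'enyi graphs with $N$ nodes and average connectivity $c>1$. Hartmann and
M\'ezard sampled this distribution numerically and described it by a rate function of
$d/N$, a scale on which the whole left tail shrinks to one point. We prove an explicit
formula that gives $-\log P(d)$ up to constant factors, uniformly from $d=0$ to the
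typical diameter. There are three regimes. The probability is exponentially small in $N$
up to $d=2\log^*N+O(1)$, where $\log^*$ is the iterated logarithm. For $d\sim a\log N$ it
is $\exp(-N^{\gamma(a)+o(1)})$, and $\gamma$ is piecewise linear with a kink at
$\gamma=1/2$. On one side of the kink the optimal cost is reached by building a hub, and
on the other by pruning the deepest dangling trees. We also find the exact exponential
rate for every fixed $d$ and every $c>0$. For $c>1$ these rates decrease to the plateau
$c/2-1/(2c)-\log c$, which ends at $2\log^*N$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{diameter} $D$ of a graph is the largest distance between two nodes of the same
component. It limits how long a signal travelling along shortest paths can take to arrive.
In a random ensemble one would like to know both its typical value and how unlikely the
other values are. We write $P(d)=\Pr(D=d)$ and $F(d)=\Pr(D\le d)$.

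We consider the Erd\H{o}s-R\'enyi (ER) graph $G$ on $N$ labelled nodes \cite{ER}. Each edge
is present independently with probability $p=c/N$, and $q=1-p$. The typical diameter is
well understood. {\L}uczak \cite{Luczak} treated $c<1$, and Addario-Berry, Broutin and
Goldschmidt \cite{ABG} treated $c=1$. For $c>1$, define $\mu<1$ by $\mu e^{-\mu}=ce^{-c}$
and put
\begin{equation}
A=\frac1{\log c},\qquad A_*=\frac1{\log(1/\mu)},\qquad \dtyp=(A+2A_*)\log N .
\end{equation}
The leading order $D\sim\dtyp$ was found in Refs.~\cite{FR,BJR}. Riordan and Wormald
\cite{RW} proved that $D-\dtyp$ is bounded in probability and obtained its limiting
behaviour. These results do not give the size of $P(d)$ far from $\dtyp$.

Hartmann and M\'ezard \cite{HM} reached such values of $d$ by importance sampling, for
$N\le1000$. Their data support the large-deviation form
\begin{equation}
P(d)=e^{-N\Phi(d/N)+o(N)} ,\label{eq:ldp}
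\end{equation}
and they pointed out the lack of an analytical description for $c>1$.
Equation~(\ref{eq:ldp}) cannot resolve the tail to the left of the peak, because $d/N\to0$
throughout that tail. Rigorous large-deviation results are available for the component
sizes \cite{OC,BCS,AKP}. They do not settle the question either: as we will see, it is
usually far cheaper to shorten the giant component than to destroy it.

In the present work we determine this tail. Let $e_0=1$, $e_{j+1}=\exp(e_j)$, and
$\log^*N=\min\{j:e_j\ge N\}$. Our main result (Theorem~\ref{thm:main}) is that for $c>1$
and $0\le d\le\dtyp-K$, with $K$ a constant, $-\log P(d)$ lies within a constant factor of
\begin{equation}
M(d)=\min\{N,\ \Mhub(d),\ \Mcut(d)\},\label{eq:M}
\end{equation}
where
\begin{equation}
\Mhub=N\exp\Big(-\frac{d-2\log^*N}{2A+2A_*}\Big),\qquad
\Mcut=\xi\,(\log\xi)^{A/(2A_*)},\qquad \xi=\exp\Big(\frac{\dtyp-d}{2A_*}\Big).
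\label{eq:MM}
\end{equation}
This locates every lower quantile of $D$ up to an additive constant, which is the
precision of Ref.~\cite{RW} for the typical value. In particular, for $d\sim a\log N$
with $0<a<A+2A_*$,
\begin{equation}
P(d)=\exp\big(-N^{\gamma(a)+o(1)}\big),\qquad
\gamma(a)=\min\Big\{1-\frac{a}{2A+2A_*},\ \frac{A+2A_*-a}{2A_*}\Big\}.
\end{equation}
The two branches meet at $a=A+A_*$, where $\gamma=1/2$.

Where $-\log P(d)$ is of order $N$ we also obtain the constant, except in a bounded window
around $2\log^*N$ (Theorems~\ref{thm:fixed} and \ref{thm:plateau}). The rate
$-N^{-1}\log P(d)$ has infinitely many different limits along sequences with $d/N\to0$.
Thus, as a statement about point probabilities, Eq.~(\ref{eq:ldp}) cannot hold uniformly
down to $d/N=0$. To our knowledge these results are new. Values $d>\dtyp$ are not treated
here.

\section{Exploration and reweighting method}
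\label{sec:method}

We fix $c>1$, except in Sec.~\ref{sec:fixed}, and take $N$ large. The large constants
$C,K,m_0$ and the small constant $\epsilon$ may change between occurrences. Unless stated
otherwise, all constants depend only on $c$. ``Whp'' means with probability tending to one.
We write $B_r(S)$ for the set of nodes within distance $r$ of $S$, and $\Gamma_r(v)$ for
the layer at distance exactly $r$ from $v$.

The calculation is organised by a \emph{budget} $m$: we ask how small $D$ can be made with
probability about $e^{-m}$. Define
\begin{equation}
t(m)=A_*\log\frac Nm,\qquad k_1(m)=A\log(N\log m),\qquad
k_2(m)=2A\log\frac Nm+2\log^*N,
\end{equation}
and
\begin{equation}
d_i(m)=2t(m)+k_i(m),\qquad d_*(m)=\min\{d_1(m),d_2(m)\}.
\end{equation}
Note that $N\mu^{t(m)}=m$. The answer will be $d_*(m)+O(1)$. Informally, the budget pays
for removing the dangling trees higher than $t(m)$. The roots of the highest remaining
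trees are then at distance up to $k_1$, or up to $k_2$ if the budget is also spent on a hub.

\subsection{Standard estimates}

The \emph{giant} is the largest component, with ties broken by the labels. Its 2-core is
the \emph{core} $\core$. The rest of the giant consists of trees, each tied to $\core$ by one
edge. We call them \emph{branches} and root each at its end of that edge.

Put $\rho=1-\mu/c$. Whp the giant has $(\rho+o(1))N$ nodes, and its edges outnumber its
nodes by a positive multiple of $N$. The mean fraction of nodes in tree components of size
at most $L$ tends to $1-\rho$ as $N$ and then $L$ tend to infinity \cite{JLR}. For each
$\beta>0$, the probability that the giant has fewer than $(\rho-\beta)N$ nodes is
exponentially small in $N$ \cite{OC}.

We use three general inequalities. By Harris' inequality \cite{Harris}, decreasing events
are positively correlated. By the BK inequality \cite{BK}, the probability that several
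increasing events occur on pairwise disjoint edge sets is at most the product of their
probabilities. If $f(G)$ changes by at most one when an edge is added, Freedman's inequality
\cite{Freedman} for the edge-exposure martingale gives
\begin{equation}
\Pr(|f-\E f|\ge x)\le2e^{-x^2/(cN+x)} .\label{eq:conc}
\end{equation}

\begin{lemma}\label{lem:core}
Let $I$ be the number of isolated nodes. There are $\delta_0,C_0>0$ such that, for
$1\le m\le\epsilon N$, the event
$\mathcal E_m=\{|\core|\ge\delta_0N,\ I\ge e^{-c}N-C_0\sqrt{mN}\}$
has probability at least $1-3e^{-m}$.
\end{lemma}

\begin{proof}
For $I$, apply Eq.~(\ref{eq:conc}) to $I/2$. Each of the following statements fails with
probability exponentially small in $N$. By Eq.~(\ref{eq:conc}), the cycle rank of $G$
exceeds $\delta_1N$ for some $\delta_1>0$, so the 2-core of $G$ has at least $\delta_1N$
edges. For small $\delta_0$, no set of at most $2\delta_0N$ nodes spans that many edges,
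since the union bound is $2^N(2ec\delta_0^2/\delta_1)^{\delta_1N}$. Finally, all but
$\delta_0N$ nodes lie in the giant or in tree components of bounded size, by the facts
above and Eq.~(\ref{eq:conc}). Together these give $|\core|\ge\delta_0N$.
\end{proof}

\subsection{Fast growth of neighbourhoods}

The iterated logarithm enters through the following bound.

\begin{lemma}\label{lem:fast}
There are $\eta>0$ and an integer $J$ such that, for every node set $S$, all integers
$r,j\ge0$ and all $x>0$,
\[
\Pr(|B_r(S)|\ge x)\le\exp\big(|S|\,e_{j+J}-\eta c^{\,j-r}x\big).
\]
\end{lemma}

\begin{proof}
The ball is dominated by generations $0,\dots,r$ of $|S|$ independent Galton-Watson trees
with ${\rm Bin}(N,p)$ offspring. Hence $\E e^{\lambda|B_r(S)|}\le e^{|S|u_r}$, where
$u_0=\lambda$ and $u_{i+1}=\lambda+c(e^{u_i}-1)$. Take $\lambda=\eta c^{j-r}$ with
$\eta\le1$. By Markov's inequality it suffices to show $u_r\le e_{j+J}$.

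Fix $a$ with $e^a\ge2(c+1)$, and $J$ with $c^i+a\le e_{i+J}$ for all $i\ge0$. Since
$\lambda\le u_i$, we have $u_{i+1}\le(c+1)e^{u_i}$, and so
\begin{equation}
u_{i+1}+a\le e^{u_i+a}.\label{eq:tower}
\end{equation}
If $j\ge r$, then $u_0+a\le e_{j-r+J}$, and we apply Eq.~(\ref{eq:tower}) $r$ times.
If $j<r$, put $v_i=u_i+\lambda/(c-1)$. While $u_i\le1$ we have $v_{i+1}\le cv_i(1+v_i)$.
As $c^{r-j}v_0=\eta c/(c-1)$, induction gives $v_i\le2c^iv_0\le1$ for $i\le r-j$, provided
$\eta$ is small. Thus $u_{r-j}+a\le e_J$, and we apply Eq.~(\ref{eq:tower}) $j$ times.
\end{proof}

Let $H$ be the set of \emph{hubs}, the nodes of degree at least $\Delta=\lceil\log^3N\rceil$.

\begin{lemma}\label{lem:hubs}
For all $m\ge1$ and all integers $r\ge0$,
$\ \Pr\big(|B_r(H)|\ge Cm\,c^{\,r-\log^*N}\big)\le2e^{-m}$.
\end{lemma}

\begin{proof}
Put $h=\lfloor m/\log^2N\rfloor$. Any $h+1$ hubs meet at least $(h+1)\Delta/2$ edges, so
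\[
\Pr(|H|>h)\le N^{h+1}(2ec/\Delta)^{(h+1)\Delta/2}\le e^{-(h+1)\log^2N}\le e^{-m}.
\]
There are at most $(N+1)^h\le e^m$ sets $S$ with $|S|\le h$. Apply Lemma~\ref{lem:fast} to
each, with $j=\log^*N-J-2$ and $x=3mc^{r-j}/\eta$. Here $|S|e_{j+J}\le h\log N\le m$, so each
set contributes at most $e^{-2m}$.
\end{proof}

\subsection{Slow growth of neighbourhoods}

Here we follow Riordan and Wormald \cite{RW}. Put $\omega=\log^2N$ and
$t_0=\lfloor A\log\omega\rfloor$. Their Lemma~2.1 states that the generation sizes $Y_n$ of a
Poisson$(c)$ Galton-Watson process satisfy
\begin{equation}
\Pr(0<Y_n<\omega)\le C\mu^{\,n-t_0}.\label{eq:RW}
\end{equation}
Call $v$ \emph{$n$-thin} if $0<|\Gamma_i(v)|<\omega$ for all $i\le n$. Let $\tau(v)\le\infty$ be
the first $i$ with $|\Gamma_i(v)|\ge\omega$.

\begin{lemma}\label{lem:slow}
Let $0\le n\le\log^2N$.

(i) A given node is $n$-thin with probability at most $C\mu^{n-t_0}$. This remains true after
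$O(\log^4N)$ given nodes are deleted.

(ii) It is $n$-thin and lies on a cycle with probability at most
$C\mu^{2(n-t_0)}+C\mu^{n-t_0}N^{-1}\log^8N$.

(iii) There is $\epsilon_1>0$ such that whp
\[
\tfrac12\,\omega c^l\le|\Gamma_{\tau(v)+l}(v)|\le4c\,\omega c^l
\]
for all $v$ with $\tau(v)\le\log^2N$ and all $l\ge0$ with $\omega c^l\le\epsilon_1N$.
\end{lemma}

\begin{proof}
We have $\Pr({\rm Bin}(u,p)=b)\le e^{p(N-u+b)}e^{-c}c^b/b!$. So a breadth-first tree with
$O(\log^4N)$ nodes has at most twice its Poisson Galton-Watson probability. With
Eq.~(\ref{eq:RW}) this proves (i).

If an $n$-thin node lies on a cycle, then either its ball of radius $n$ contains an edge
outside the breadth-first tree, or two of its children have descendants at depth $n$.
Given the tree, the first event has probability $O(p\log^8N)$. The second contributes at most
$2c^2\Pr(0<Y_{n-1}<\omega)^2$. This proves (ii).

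Given the first $i$ layers, $|\Gamma_{i+1}|$ has law ${\rm Bin}(N-|B_i|,1-q^{|\Gamma_i|})$, with mean
$c|\Gamma_i|(1-O(|B_i|/N))$. By Chernoff's bound, whp it is within
$C\sqrt{\max(|\Gamma_i|,\omega)\log N}$ of this mean for all $v$ and $i$. Then
$\omega\le|\Gamma_{\tau(v)}|\le2c\omega$. By induction on $l$, the relative errors in the later steps
are bounded by geometric series with sum at most $C\epsilon_1+o(1)$. This proves (iii).
\end{proof}

\subsection{Distant pairs}

The next statement is the main step. It says that a budget $m$ cannot bring a
macroscopic set of nodes closer together than $\min(k_1,k_2)-O(1)$.

\begin{proposition}\label{prop:far}
For each $\delta>0$ there are $K,m_0$, depending on $c$ and $\delta$, with the following
property. Let $m_0\le m\le N$ be an integer and put $k=\lfloor\min(k_1,k_2)\rfloor-K$. With
probability at least $1-4e^{-m}$, every set $X$ of at least $2\delta N$ nodes contains a node at
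distance more than $k$ from at least $2N/m$ nodes of $X$.
\end{proposition}

\begin{proof}
Put $j=\lceil m^{1/10}\rceil$ and $r=\lfloor k/2\rfloor$. We will use
\begin{equation}
c^k\le c^{-K}N\log m,\qquad mc^k\le mc^{(k_1+k_2)/2}\le N^{3/2+o(1)} .\label{eq:ck}
\end{equation}
Call two nodes \emph{close} if their distance is at most $k$, and \emph{distant} otherwise. Call a
set of $j$ nodes \emph{tight} if it contains at least $\delta j/2$ pairwise close nodes.

\emph{Step 1: a given set of $j$ nodes is tight with probability at most $1/10$.}
Run a breadth-first search to depth $r$ from all $j$ sources at once, testing only pairs that
lead to undiscovered nodes. The descendants of a source $a$, including $a$, form its
\emph{cell} $V_a\subseteq B_r(a)$. We have $\E|V_a|\le c^{r+1}/(c-1)$. So for a large constant
$L=L(c,\delta)$, with probability at least $29/30$ all but $\delta j/4$ cells have size at most $Lc^r$.
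Call these cells small.

A pair of nodes in different cells is either untested or known to be a non-edge. Given the
search, pairs of cells are therefore joined by an edge independently. Two small cells are not
joined with probability at least
\[
q^{L^2c^{2r}}\ge\exp(-2c^{1-K}L^2\log m)\ge j^{-1/2},
\]
if $K$ is large. With $s=\lceil\delta j/4\rceil$, the probability that some $s$ small cells are
pairwise joined is at most $2^j\exp(-\binom s2j^{-1/2})$. This is below $1/30$ for $m\ge m_0$.

Suppose that sources $a,a'$ are close but their cells are not joined. A shortest path between
them stays within distance $r$ of $\{a,a'\}$, so it meets a third cell $V_{a''}$. Then $G$
contains a path of length at most $k$ from $a$ to $a'$, together with a path of length at most
$r$ from $a''$ to the first path. The expected number of such trees is at most
\[
j^3(k+1)^3c^{k+r}N^{-2}\le N^{3/10-1/2+o(1)}<1/30 .
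\]
Outside the three exceptional events the set is not tight.

\emph{Step 2: deleting few edges leaves many distant pairs.}
This is a version of the deletion method of R\"odl and Ruci\'nski \cite{RR,JR}. Tightness is an
increasing event, certified by at most $j^2k$ edges. Call $G$ \emph{robust} if at least half of
all $j$-sets are tight in $G-S$, for every set $S$ of at most $mj^2k$ edges.

Draw $m$ independent uniform $j$-sets. In a robust graph they are tight on pairwise disjoint
edge sets with probability at least $2^{-m}$, as one sees by choosing certificates one after
another. By Step~1 and the BK inequality, the overall probability of this event is at most
$10^{-m}$. Hence $G$ is robust with probability at most $5^{-m}$.

Let $G$ be non-robust, with witness $S$. We claim that every set $X'$ with $|X'|\ge\delta N$
contains at least $\binom N2/(2j^2)$ pairs that are distant in $G-S$. Otherwise a uniform $j$-set
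contains one of these pairs with probability at most $1/4$. By Chebyshev's inequality it has
fewer than $\delta j/2$ nodes in $X'$ with probability at most $1/4$. It would then be tight in
$G-S$ with probability at least $1/2$, a contradiction.

\emph{Step 3: restoring the edges of $S$.}
Put $\ell=\lceil\sqrt{\log N}\rceil$ and $b=\lceil c^\ell\log^2N\rceil$. A \emph{bush} is a rooted
subtree with $b$ nodes and height at most $\ell$. By Lemma~\ref{lem:fast}, with tower index $0$, a
given node is the root of a bush with probability at most $N^{-2}$. By the BK inequality, $m$
node-disjoint bushes exist with probability at most $N^{-m}$. Assume that they do not, and let
$W$ be the node set of a maximal disjoint family. Then $|W|\le mb$, and every ball of radius $\ell$
in $G-W$ has fewer than $b$ nodes.

Call a path \emph{clean} if it avoids $H$ and meets $W$ at most in its first node. For
$i\le2A\log N$, the clean paths of length at most $i$ from any node reach at most
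$\Delta b^{\lceil i/\ell\rceil}\le\Lambda c^i$ nodes, where
\[
\Lambda=\Delta b\,(2\log^2N)^{2A\log N/\ell},\qquad \log\Lambda=O(\sqrt{\log N}\log\log N).
\]
Put $r_0=\lfloor A\log(N/m)-3A\log\Lambda\rfloor$. Let $X_0$ consist of $B_r(H)$ and of all nodes
reached from $W$ by a clean path of length at most $r_0$. The second part is empty if $r_0<0$,
and in any case has at most $mb\Lambda c^{r_0}=o(N)$ nodes. By Lemma~\ref{lem:hubs} and
$k\le k_2-K$, except with probability $2e^{-m}$ the first part has at most $CNc^{-K/2}$ nodes. So
$|X_0|\le\delta N$ for large $K$.

We now count the pairs $u,v\notin X_0$ that are close in $G$ but distant in $G-S$. A shortest path
from $u$ to $v$ avoids $H$, because neither end is in $B_r(H)$. There are two cases.

If the path meets $W$, let $x$ and $y$ be its first and last nodes in $W$. The segments from $x$
to $u$ and from $y$ to $v$ are clean, so both are longer than $r_0$. The segment from $x$ to $y$
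thus has length at most
\[
k-2(r_0+1)\le l_0:=2\log^*N+6A\log\Lambda .
\]
It avoids $H$, so there are at most $mb\Delta^{l_0+1}=mN^{o(1)}$ possible pairs $(x,y)$.

If the path avoids $W$, it uses an edge $xy\in S$. The two remaining segments are again clean,
and there are at most $2mj^2k$ possible pairs $(x,y)$.

In both cases each $(x,y)$ accounts for at most $(k+1)\Lambda^2c^k$ pairs $(u,v)$. By
Eq.~(\ref{eq:ck}) the total is at most $j^2N^{3/2+o(1)}$. This is $o(N^2/j^2)$, since
$j^4\le16N^{2/5}$.

Apply Step~2 to $X'=X\setminus X_0$. At least $N^2/(5j^2)$ pairs in $X'$ remain distant in $G$.
Some node therefore has at least $2N/(5j^2)\ge2N/m$ distant partners. The exceptional
probabilities add up to at most $4e^{-m}$.
\end{proof}

\subsection{Tall branches}

To show that tall branches are hard to avoid, we compare each graph having few of them with
the graphs obtained by building new ones from isolated nodes. The argument is in the spirit of
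Kesten's pattern theorem \cite{Kesten}.

\begin{proposition}\label{prop:tall}
There is $K_1$ such that the following holds for integers $1\le m\le\epsilon N$. Put
$t=\lfloor t(m)\rfloor-K_1$, and let $Z$ be the number of branches of height at least $t$. Then
$\Pr(\mathcal E_m,\ Z<m)\le e^{-m}$.
\end{proposition}

\begin{proof}
We choose $\epsilon$ after $K_1$, so that $t\ge0$. Let a Poisson$(\mu)$ Galton-Watson tree have
total size $Y$ and $Y_t$ nodes at depth $t$. The usual moment formulas give
\[
\E Y_t=\mu^t,\qquad \E Y_t^2\le\frac{\mu^t}{1-\mu},\qquad \E[YY_t]=\frac{(t+1)\mu^t}{1-\mu}.
\]
The first two imply $\Pr(Y_t>0)\ge(1-\mu)\mu^t$. With $L=2/(1-\mu)^2$ and $s_0=L(t+1)$, the third
then implies
\[
\Pr(Y_t>0,\ Y\le s_0)\ge\tfrac12(1-\mu)\mu^t .
\]
Let $\nu_s$ be the number of labelled rooted trees with $s$ nodes and height at least $t$, and put
$w(z)=\sum_{s\le s_0}\nu_sz^s/s!$. Since $ce^{-c}=\mu e^{-\mu}$, the value $w(ce^{-c})$ equals $\mu$
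times the last probability.

Take $G\in\mathcal E_m$ with $Z<m$. In all possible ways, build $m$ disjoint such trees on isolated
nodes and tie each root to a core node. A new branch with $s$ nodes multiplies the probability of
the graph by $(p/q)^s\ge p^s$. The resulting graphs therefore have total probability at least
\[
\Pr(G)\,\frac{\big(|\core|\,w(z)\big)^m}{m!},\qquad z=p\,(I-ms_0).
\]
For small $\epsilon$ we have $z\ge ce^{-c}(1-\frac1{2(t+1)})$, because $(t+1)\sqrt{m/N}$ is small.
Hence $w(z)\ge e^{-L}w(ce^{-c})$, and $|\core|w(z)\ge m\mu^{-K_1}/C$.

Each resulting graph has the same core and fewer than $2m$ branches of height at least $t$. It
arises from at most $4^m$ graphs $G$, since $G$ is recovered by naming the new branches. Summing
over $G$ gives $\Pr(\mathcal E_m,Z<m)\le(4C\mu^{K_1})^m$, and we take $K_1$ large.
\end{proof}

\section{Results}
\label{sec:results}

We begin with fixed $d$, where generating functions suffice. We then treat the whole left tail
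for $c>1$, and finally the crossover between the two.

\subsection{Connectivity $c>0$, fixed diameter}
\label{sec:fixed}

Let $U_d(z)=\sum_s\theta^{(d)}_sz^s/s!$, where $\theta^{(d)}_s$ counts the labelled trees with $s$
nodes and diameter at most $d$. This enumeration is classical \cite{JRiordan}. With $T_{-1}=0$ and
$T_r=ze^{T_{r-1}}$,
\begin{equation}
U_{2r}=T_r-\tfrac12T_{r-1}^2,\qquad U_{2r+1}=U_{2r}+\tfrac12(T_r-T_{r-1})^2 .
\end{equation}
Indeed, in a tree of diameter at most $2r$ the nodes of eccentricity at most $r$ form a subtree, so
they outnumber the edges between them by one. A tree of diameter $2r+1$ consists of two rooted
trees of height $r$ with joined roots. Each $U_d$ is entire.

\begin{theorem}\label{thm:fixed}
For every $c>0$ and every fixed $d\ge0$, both $-N^{-1}\log P(d)$ and $-N^{-1}\log F(d)$ converge to
\[
\psi_d(c)=\frac c2+1-\log c+\max_{z>0}\Big[\log z-\frac{U_d(z)}c\Big].
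\]
\end{theorem}

\begin{proof}
The computation is similar to that for acyclic graphs in Ref.~\cite{BCS}. Let $w_s$ be the probability
that $s$ given nodes induce a connected graph of diameter at most $d$. Decomposing $G$ into
components gives
\begin{equation}
F(d)=q^{\binom N2}N!\,[x^N]\exp\Big(\sum_{s\le N}w_s\,q^{-\binom s2}\frac{x^s}{s!}\Big).
\label{eq:gf}
\end{equation}
Such a connected graph is either a tree, or contains a spanning tree of diameter at most $2d$ and a
further edge. So
\[
w_s\le p^{s-1}\big(\theta^{(d)}_s+\theta^{(2d)}_s\min(1,ps^2)\big),\qquad
q^{-\binom s2}\le e^{ps^2}\le e^{cs}.
\]
At $x=z/p$, dominated convergence bounds the sum in Eq.~(\ref{eq:gf}) by $(N/c)(U_d(z)+o(1))$.
Bounding the coefficient by the value of the series divided by $x^N$, and optimising over $z$,
gives $F(d)\le e^{-N\psi_d+o(N)}$.

Conversely, $G$ is a forest of diameter at most $d$ with probability at least
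$q^{\binom N2}N!\,p^N[z^N]e^{NU_d(z)/c}$. The maximiser $z_d$ satisfies $z_dU_d'(z_d)=c$. The
coefficient equals $z_d^{-N}e^{NU_d(z_d)/c}$ times the probability that $N$ independent variables
with generating function $y\mapsto e^{(U_d(z_dy)-U_d(z_d))/c}$ sum to $N$. These have mean one, finite
variance and span one, so the local limit theorem makes that probability of order $N^{-1/2}$.

This proves the claim for $F$. Since $U_d>U_{d-1}$ on $z>0$, we have $\psi_d<\psi_{d-1}$, and the
claim for $P(d)=F(d)-F(d-1)$ follows.
\end{proof}

\subsection{Connectivity $c>1$, the whole left tail}

\begin{theorem}\label{thm:main}
Let $c>1$, and let $M(d)$ be given by Eqs.~(\ref{eq:M}) and (\ref{eq:MM}). There are constants $K$
and $C$ such that, for all large $N$ and all integers $0\le d\le\dtyp-K$,
\[
e^{-CM(d)}\le P(d)\le F(d)\le e^{-M(d)/C}.
\]
\end{theorem}

The proof consists of one upper bound and two constructions. In the next three propositions $m$ is
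an integer.

\begin{proposition}\label{prop:upper}
For $m_0\le m\le\epsilon N$, $\ F(d_*(m)-K)\le9e^{-m}$.
\end{proposition}

\begin{proof}
Take $k$ from Proposition~\ref{prop:far} with $2\delta=\delta_0/100$, and $t$ from
Proposition~\ref{prop:tall}. Distances between core nodes depend only on the core. By those
propositions and Lemma~\ref{lem:core}, with probability at least $1-8e^{-m}$ we have $Z\ge m$ and:
\begin{quote}
$(*)$ every set of at least $|\core|/100$ core nodes contains a node at distance more than $k$ from
at least $2N/m$ nodes of the set.
\end{quote}
Condition on the core, the rooted branches and the other components, and suppose that these two
properties hold. Moving a branch to another core node does not change the probability of the graph.
So the attachment points $a_1,\dots,a_m$ of the first $m$ branches of height at least $t$ are
independent and uniform on $\core$. If $D\le k+2t$, they are pairwise within distance $k$.

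We bound the probability of this by an argument of Kleitman-Winston type \cite{KW}. Let $X_i$ be the
set of core nodes within distance $k$ of all of $a_1,\dots,a_i$, starting from $X_0=\core$. Let
$X_i'$ consist of the nodes of $X_i$ that are at distance more than $k$ from fewer than $2N/m$ nodes
of $X_i$. By $(*)$, $|X_i'|<|\core|/100$.

We need $a_{i+1}\in X_i$ at every step. Whenever $a_{i+1}\in X_i\setminus X_i'$, the set $X_i$ loses at
least $2N/m$ nodes, and this can happen at most $m/2$ times. Hence at least $m/2$ steps must have
$a_{i+1}\in X_i'$. This has probability at most $2^m100^{-m/2}\le e^{-m}$. Finally,
$k+2t=d_*(m)-O(1)$.
\end{proof}

The first construction builds a hub.

\begin{proposition}\label{prop:hub}
For $N^{1/3}\le m\le\epsilon N$, $\ F(d_2(m)+K)\ge e^{-Cm}$.
\end{proposition}

\begin{proof}
We prescribe the sizes of the layers around node $1$. If the current layer has $a$ nodes and $u$
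nodes are unreached, the next layer has law ${\rm Bin}(u,1-q^a)$.

\emph{The hub.} Let $b_i=\lceil m/e_i^2\rceil$, and let $h\le\log^*N$ be the first index with
$e_h^2\ge m$. Prescribe the sizes $b_h=1,b_{h-1},\dots,b_0=m$, whose sum is at most $2m$. A step from
$a$ to $b$ nodes has probability at least
\[
\binom ub(pa/2)^bq^{aN}\ge(a/4b)^be^{-2ca}.
\]
For $i<h$ we have $b_{i+1}\le b_i\le2m/e_i^2$ and $\log(b_i/b_{i+1})\le2e_i$. These steps thus have
total probability at least $\exp(-Cm\sum_i1/e_i)\ge e^{-Cm}$.

\emph{Growth.} Renumber so that the current layer is layer $0$. Let $n_i$ be the size of layer $i$
and $x_iN$ the number of nodes reached so far, so that $n_0=m$ and $x_0\le2m/N$. For the next
$O(\log N)$ steps prescribe a most likely value of the binomial. Each step has probability at least
$1/(N+1)$, so together they have probability at least $e^{-m}$. A most likely value is within one of
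the mean, which gives
\begin{equation}
n_{i+1}=N(1-x_i)(1-q^{n_i})+O(1).\label{eq:rec}
\end{equation}
Fix a small $\beta>0$. While $x_i\le\beta$, we have
\[
n_{i+1}\ge cn_i(1-Cx_i-C/n_i)\ge\sqrt c\,n_i .
\]
Thus $x_i\le Cn_i/N$, and the terms $Cx_i+C/n_i$ sum to at most $C\beta+o(1)\le1/2$ over these steps.
It follows that $n_i\ge mc^i/2$, so $x_i>\beta$ after at most $A\log(N/m)+O(1)$ steps.

\emph{Decay.} Write Eq.~(\ref{eq:rec}) as $1-x_{i+1}=(1-x_i)q^{n_i}+O(1/N)$ and iterate. Since
$n_0+\dots+n_i=Nx_i+O(m)$, we obtain
\[
x_{i+1}=1-e^{-cx_i}+O(m/N).
\]
The map $x\mapsto1-e^{-cx}$ has the fixed point $\rho$, with derivative $\mu$ there, and $\rho$ attracts
$[\beta,1]$ uniformly. For small $\epsilon$, a bounded number of steps therefore brings $x_i$ into a
small fixed neighbourhood of $\rho$. Let $y_l$ be the value of $|x_i-\rho|$ after $l$ further steps.
Then
\[
y_{l+1}\le\mu y_l(1+Cy_l)+Cm/N .
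\]
This first gives $y_l\le(\frac{1+\mu}2)^l+Cm/N$, and hence $\sum_{l\le t(m)+2}y_l=O(1)$. Inserting
that bound into the recursion gives $y_l\le C(\mu^l+m/N)$ for $l\le t(m)+2$. At
$l=\lceil t(m)\rceil+1$ the layer has at most $Cm$ nodes, and the number $u$ of unreached nodes
satisfies $pu\le\mu+Cm/N$.

\emph{Closing.} The next layer is empty with probability at least $q^{CmN}\ge e^{-Cm}$. All nodes in
the component of node $1$ are then within distance
\[
\log^*N+A\log(N/m)+t(m)+O(1)=d_2(m)/2+O(1)
\]
of it. The unreached nodes form an independent ER graph. By Harris' inequality it has no path with
$l=\lceil t(m)\rceil$ edges with probability at least
\[
(1-p^l)^{u^{l+1}}\ge\exp\big(-2N(pu)^l\big)\ge e^{-Cm},
\]
where we used $(1+Cm/N)^l=O(1)$.
\end{proof}

The second construction prunes a typical graph and then estimates the change in probability.

\begin{proposition}\label{prop:cut}
For $2\le m\le\sqrt N/\log\log N$, $\ F(d_1(m)+K)\ge e^{-Cm}$.
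\end{proposition}

\begin{proof}
Put $n=t_0+\lceil t(m)\rceil$, and let $\Theta$ be the set of $n$-thin nodes. Let $l_1$ be the largest
integer with $Q:=\omega c^{l_1}\le\epsilon_1N$, and put $R=n+l_1+1$. For a suitable constant $K_2$, the
bounds in Lemma~\ref{lem:slow}(iii) imply
\begin{equation}
\tau(v)\le n\ \Longrightarrow\ |B_{R-1}(v)|\ge Q/2,\qquad
\tau(v)>n+K_2\ \Longrightarrow\ |B_R(v)|<Q/4 .\label{eq:imp}
\end{equation}
For the second implication, note that $|B_R(v)|\le\omega(R+1)+CQc^{-K_2}$ and that $Q$ is of order $N$.

\emph{A typical event.} Put $n'=n+K_2$ and $d=d_1(m)+K$. For large constants $C_1$ and $K$, we claim that
the following event $\mathcal G$ has probability at least $1/2$:

(a) the giant has $(\rho+o(1))N$ nodes, and the bounds in Lemma~\ref{lem:slow}(iii) hold;

(b) $|\Theta|\le C_1m$, and no node of $\Theta$ lies on a cycle;

(c) any two nodes with $\tau\le n'$ are at distance at most $d$.

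Part (a) holds whp. By Lemma~\ref{lem:slow}, $\E|\Theta|\le Cm$, and the expected number of nodes of
$\Theta$ on cycles is at most $C(m^2+m\log^8N)/N=o(1)$. So (b) holds with probability at least $9/10$.

For (c), fix nodes $u\ne v$ and integers $1\le i,i'\le n'$, and put $g=2n'-i-i'$. Let $l$ be the least
integer with
\[
\omega^2c^{2l}\ge K_3N\min(c^g\log m,\ \log^2N),
\]
where $K_3$ is a large constant. Then $l\ge0$ and $\omega c^l\le\epsilon_1N$. Also $i+i'+2l+1\le d$, if $K$
is large in terms of $K_3$.

Suppose that (a) holds, $\tau(u)=i$, $\tau(v)=i'$, and $u,v$ are at distance more than $d$. Then
$B_{i+l}(u)$ and $B_{i'+l}(v)$ are disjoint, their outer layers have at least $\omega c^l/2$ nodes each,
and no edge joins these layers. In particular $u$ is $(i-1)$-thin, and $v$ is $(i'-1)$-thin in
$G-B_{i-1}(u)$. By Lemma~\ref{lem:slow}(i), these two thinness conditions have probability at most
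\[
C\mu^{i+i'-2t_0}\le Cm^2\mu^{-g}/N^2 .
\]
Exploring the two disjoint balls does not test the pairs between their outer layers. Given the
exploration, none of these is an edge with probability at most $\exp(-p\omega^2c^{2l}/4)$. Summing over
$u,v,i,i'$, the probability that (a) holds and (c) fails is at most
\[
C\sum_{g=0}^{2n'}(g+1)\,m^2\mu^{-g}\big(m^{-K_3c^g/4}+e^{-K_3\log^2N/4}\big).
\]
This is below $1/10$ for large $K_3$, which proves the claim.

\emph{Pruning.} Let $G\in\mathcal G$. Call a node of the giant \emph{remote} if $|B_R(v)|<Q/4$ in $G$. By
Eq.~(\ref{eq:imp}), remote nodes lie in $\Theta$, and all other nodes of the giant have $\tau\le n'$.
Repeatedly delete remote nodes of current degree one from the giant, until none is left. The result is
a connected induced subgraph $G_0$ with the same distances as in $G$. At most $C_1m$ nodes have been
deleted.

The ends of a diametral path of $G_0$ are not cut nodes. So each has degree one in $G_0$ or lies on a
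cycle, and in either case it is not remote. By (c), $G_0$ has diameter at most $d$.

Let $\partial G_0$ be the set of nodes whose ball of radius $R-1$ \emph{in $G_0$} has fewer than $Q/4$
nodes. This set depends only on $G_0$. It contains every node of $G_0$ that is adjacent in $G$ to a
deleted node, since deleted nodes are remote. On the other hand, each $v\in\partial G_0$ satisfies
$|B_{R-1}(v)|<Q/4+C_1m<Q/2$ in $G$, so $v\in\Theta$ by Eq.~(\ref{eq:imp}). Thus $|\partial G_0|\le C_1m$.

\emph{Reweighting.} Sum over the labelled graphs $G_0$ that arise in this way. Let $N_0$ be the number of
nodes of $G_0$, and $\pi(G_0)$ the probability that $G$ induces $G_0$ on these nodes. Edges can leave $G_0$
only from $\partial G_0$, so
\[
\frac12\le\sum_{G_0}\pi(G_0)\,q^{(N_0-|\partial G_0|)(N-N_0)}
\le e^{2cC_1m}\sum_{G_0}\pi(G_0)\,q^{N_0(N-N_0)} .
\]
The last summand is the probability that $G_0$ is a component of $G$. Given this, the other nodes form an
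ER graph with $p(N-N_0)\le\mu+o(1)$. Whp its components have size $O(\log N)$. Whp it also has no path
with $\lfloor d\rfloor$ edges, because $d\ge(A+A_*)\log N$ implies $N(\mu+o(1))^{d}\to0$. Then $G_0$ is the
unique largest component and $D\le d$. These events are disjoint for different $G_0$, so
$F(d)\ge\frac14e^{-2cC_1m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d_1\le d_2$ for $m<N^{1/3}$, and $d_2\le d_1$ for $m>\sqrt N/\log\log N$. The three propositions
therefore give a constant $K_0$ with
\begin{equation}
F(d_*(m)-K_0)\le9e^{-m},\qquad F(d_*(m)+K_0)\ge e^{-Cm}\qquad(m_0\le m\le\epsilon N).
\label{eq:quant}
\end{equation}
For $m\ge m_0$, the derivatives of $d_1$ and $d_2$ with respect to $\log m$ lie between $-2(A+A_*)$ and
$-A_*$. Substitution gives $d_2(\Mhub(d))=d$ and $d_1(\Mcut(d))=d+O(1)$.

First let $2\log^*N+K\le d\le\dtyp-K$, with $K$ large. Then $M=M(d)$ is larger than a large constant and
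smaller than a small multiple of $N$, and $d_*(M)=d+O(1)$. Applying Eq.~(\ref{eq:quant}) with $m$ a small
and a large constant multiple of $M$, we get
\[
e^{-C_2M}\le F(d)\le e^{-M/C_2}.
\]

It remains to pass from $F$ to $P$. Equation~(\ref{eq:quant}) with $m=\lceil2C_2M\rceil$ gives an integer
constant $K'$ such that $F(d-K')\le\frac14e^{-C_2M}$. By Eq.~(\ref{eq:conc}), the same bound holds for
$\Pr(I<e^{-c}N/2)$. So for some $0\le l<K'$,
\[
\Pr\big(D=d-l,\ I\ge e^{-c}N/2\big)\ge e^{-C_2M}/(2K').
\]
If $l>0$ we use a device from Ref.~\cite{RW}. In each such graph choose one end of a diametral path, and
attach to it a path made of $l$ isolated nodes. The new graphs have diameter $d$, and their total
probability is at least $(ce^{-c}/3)^l$ times that of the old graph. The tip of the added path belongs to
every diametral pair, so each new graph arises at most twice. Hence $P(d)\ge e^{-CM}$.

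Finally, let $d<2\log^*N+K$. Then $M(d)$ is of order $N$. The upper bound follows from the previous case
and the monotonicity of $F$. A single path with $d$ edges together with isolated nodes gives
$P(d)\ge p^dq^{\binom N2}\ge e^{-CN}$.
\end{proof}

\subsection{Connectivity $c>1$, the end of the exponential regime}

The quantity
\begin{equation}
\psi_\infty(c)=\frac c2-\frac1{2c}-\log c>0
\end{equation}
is the known rate for the absence of a macroscopic component \cite{OC,BCS}. It also governs the diameter,
up to a sharp threshold.

\begin{theorem}\label{thm:plateau}
Let $c>1$. Then $\psi_d\downarrow\psi_\infty$ as $d\to\infty$. Moreover, if $d=d(N)\to\infty$ and
$d\le\dtyp-K$, then
\[
-\frac1N\log P(d)\longrightarrow
\begin{cases}\psi_\infty(c)&\text{if }\ d-2\log^*N\to-\infty,\\[2pt]
0&\text{if }\ d-2\log^*N\to+\infty.\end{cases}
\]
\end{theorem}

\begin{proof}
The functions $U_d$ increase to $U_\infty(z)=\sum_ss^{s-2}z^s/s!$. This series is finite exactly for
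$z\le1/e$, where $zU_\infty'\le1<c$, and $U_\infty(1/e)=1/2$. The functions $\log z-U_d(z)/c$ decrease with
$d$ and have compact superlevel sets. Their maxima therefore decrease to the maximum of the limit, which is
$-1-1/(2c)$. This gives $\psi_d\downarrow\psi_\infty$.

The second limit follows from Theorem~\ref{thm:main}. Assume from now on that $d-2\log^*N\to-\infty$.

Apply Lemma~\ref{lem:hubs} with $m=(\psi_\infty+1)N$ and $r=\lfloor d/2\rfloor$. Except with probability
$2e^{-m}$, we have $|B_r(H)|=o(N)$. Two nodes outside $B_r(H)$ at distance at most $d$ are joined by a
shortest path that avoids $H$. So if $D\le d$, every component has at most
$|B_r(H)|+\Delta^{d+1}=o(N)$ nodes.

Fix $\beta>0$ and restrict the sum in Eq.~(\ref{eq:gf}) to $s\le\beta N$. Use $w_s\le s^{s-2}p^{s-1}$ and
$q^{-\binom s2}\le e^{c\beta s}$, and evaluate at $x=e^{-1-c\beta}/p$. This gives
\[
F(d)\le2e^{-m}+e^{-N(\psi_\infty-c\beta)+o(N)},
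\]
and $\beta$ is arbitrary.

For the lower bound, fix $d_0$. The first $d+1$ nodes form a path component with probability $e^{-o(N)}$.
Being a forest of diameter at most $d_0$ is inherited by subgraphs. By the proof of Theorem~\ref{thm:fixed},
the other nodes therefore induce such a forest with probability at least $e^{-N\psi_{d_0}+o(N)}$,
independently of the first event. Thus $P(d)\ge e^{-N\psi_{d_0}+o(N)}$, and we let $d_0\to\infty$.
\end{proof}

\section{Summary}

For ER graphs with $c>1$ we have determined $-\log P(d)$ up to constant factors, from $d=0$ to within a
constant of the typical diameter. Well below $2\log^*N$ the cost is that of breaking the graph into small
components, and the exponential rate is known exactly. Above this threshold a giant component of diameter
$d$ is affordable. A hub attains the optimal order up to $d\approx(A+A_*)\log N$, where the probability is
$\exp(-N^{1/2+o(1)})$. From there to the peak, pruning the dangling trees attains it.

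The constant factors in the two stretched-exponential regimes remain open, as does the exact rate for
$d=2\log^*N+O(1)$. We have shown that the two constructions have optimal cost, but we have not described the
graph conditioned on a small diameter. It would also be interesting to treat scale-free ensembles, as
proposed in Ref.~\cite{HM}. Hubs are present there at no cost, so the left tail may have a different form.

\begin{thebibliography}{99}
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5}, 17 (1960).
\bibitem{Luczak} T. {\L}uczak, Random Struct. Alg. \textbf{13}, 485 (1998).
\bibitem{ABG} L. Addario-Berry, N. Broutin, and C. Goldschmidt, Probab. Theory Relat. Fields \textbf{152}, 367 (2012).
\bibitem{FR} D. Fernholz and V. Ramachandran, Random Struct. Alg. \textbf{31}, 482 (2007).
\bibitem{BJR} B. Bollob\'as, S. Janson, and O. Riordan, Random Struct. Alg. \textbf{31}, 3 (2007).
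\bibitem{RW} O. Riordan and N. Wormald, Combin. Probab. Comput. \textbf{19}, 835 (2010); arXiv:0808.4067.
\bibitem{HM} A. K. Hartmann and M. M\'ezard, Phys. Rev. E \textbf{97}, 032128 (2018); arXiv:1710.05680.
\bibitem{OC} N. O'Connell, Probab. Theory Relat. Fields \textbf{110}, 277 (1998).
\bibitem{BCS} M. Biskup, L. Chayes, and S. A. Smith, Random Struct. Alg. \textbf{31}, 354 (2007).
\bibitem{AKP} L. Andreis, W. K\"onig, and R. I. A. Patterson, Random Struct. Alg. \textbf{59}, 522 (2021).
\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs} (Wiley, New York, 2000).
\bibitem{Harris} T. E. Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. \textbf{22}, 556 (1985).
\bibitem{Freedman} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\bibitem{RR} V. R\"odl and A. Ruci\'nski, J. Amer. Math. Soc. \textbf{8}, 917 (1995).
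\bibitem{JR} S. Janson and A. Ruci\'nski, Combinatorica \textbf{24}, 615 (2004).
\bibitem{Kesten} H. Kesten, J. Math. Phys. \textbf{4}, 960 (1963).
\bibitem{JRiordan} J. Riordan, IBM J. Res. Dev. \textbf{4}, 473 (1960).
\bibitem{KW} D. J. Kleitman and K. J. Winston, Discrete Math. \textbf{41}, 167 (1982).
\end{thebibliography}

\end{document}
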